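\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Weak*-Closed Ideals of Convolution Algebras]{Weak*-Closed Ideals of Convolution Algebras and the $p$-Approximation Property}
\author{Claude}
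\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a discrete group with $FC$-centre $N$, and let $1\leq p<\infty$. White proved that $CV_p(G)$ is weak*-simple precisely when $N$ is trivial. We extend this to the whole lattice of weak*-closed ideals. That lattice is finite exactly when $N$ is, and it then has $2^k$ elements, where $k$ is the number of finite conjugacy classes. If $G/N$ has the $p$-approximation property, it is isomorphic to the lattice of $G$-invariant weak*-closed ideals of $CV_p(N)$. No approximation property is needed for $p=1$ or $p=2$. For every other $p$ we show that it is necessary whenever $N$ is infinite and either $N$ is finitely generated or $G$ is linear in characteristic zero. In particular, $CV_p(\Z\times SL_3(\Z))$ then has two distinct weak*-closed ideals with the same intersection with $CV_p(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

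Let $G$ be a discrete group and let $1\leq p<\infty$. The functions on $G$ that act boundedly on $\ell^p(G)$ by left convolution form a dual Banach algebra $CV_p(G)$. It is $\ell^1(G)$ for $p=1$, and the group von Neumann algebra for $p=2$. The main theorem of White's paper \cite{W} states that $CV_p(G)$ is \textit{weak*-simple}, meaning that its only weak*-closed ideals are the two obvious ones, if and only if $G$ is ICC. In other words, the criterion is the triviality of the \textit{$FC$-centre} $N=FC(G)$, the normal subgroup formed by the finite conjugacy classes.

In this article we ask how far $N$ determines all of the weak*-closed ideals. Consider the restriction map
$$\res\colon I\mapsto I\cap CV_p(N),$$
from the weak*-closed ideals of $CV_p(G)$ to those weak*-closed ideals of $CV_p(N)$ that are invariant under conjugation by $G$. Our main result involves the $p$-approximation property ($p$-AP) of An, Lee and Ruan \cite{ALR}, which is recalled in Subsection 2.3.

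\begin{theorem}\label{thm1}
Let $G$ be a group, let $N=FC(G)$, and let $1\leq p<\infty$.
\begin{enumerate}
\item[\rm (i)] The map $\res$ is surjective. Every non-zero weak*-closed ideal of $CV_p(G)$ contains a non-zero central element, and so has non-zero restriction.
\item[\rm (ii)] The map $\res$ is a lattice isomorphism if $p\in\{1,2\}$, if $N$ is finite, or if $G/N$ has the $p$-AP.
\item[\rm (iii)] Suppose that $N$ is finitely generated, or that $G$ is linear over a field of characteristic zero. Then $\res$ is injective only in the three cases listed in {\rm (ii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Propositions \ref{sandwich} and \ref{positive}. Part (iii) is deduced from Theorem \ref{thm3} at the end of Section 6.
\end{proof}

Some special cases were known. The case $p=2$ is classical, and $p=1$ in (ii) is \cite[Theorem 1.2]{W}. For $p>1$ the existence of central elements is \cite[Proposition 3.1]{W}; the corresponding statement for $p=1$ is left open there. For $p\neq1,2$ we know of no earlier description of the lattice beyond the ICC case. The approximation property of Haagerup and Kraus \cite{HK} implies the $p$-AP for every $p$, so (ii) applies, for instance, whenever $G/N$ is weakly amenable.

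We also obtain a count of the ideals. White's theorem is the statement that the count is two exactly when $k=1$. For $p=1$ and finite $k$, compare \cite[Theorem 1.3]{W}.

\begin{theorem}\label{thm2}
Let $G$ be a group with $k$ finite conjugacy classes, and let $1\leq p<\infty$. If $k$ is finite, then $CV_p(G)$ is a direct sum of $k$ weak*-simple ideals, and it has exactly $2^k$ weak*-closed ideals. If $k$ is infinite, then it has infinitely many.
\end{theorem}

Since $\res$ is a bijection for every group when $p=1$ and when $p=2$, one might expect the same for all $p$. Most of the article is devoted to the next theorem, which shows that this fails for every other exponent.

\begin{theorem}\label{thm3}
Let $1<p<\infty$ with $p\neq2$. Let $G$ be a group such that $N=FC(G)$ has infinite exponent and $C_G(N)$ has finite index. If $G/N$ fails the $p$-AP, then there are a weak*-closed ideal $I$ of $CV_p(G)$ and an element of $CV_p(G)\setminus I$ whose restriction to every coset of $N$ lies in $I$. In particular, $\res$ is not injective.
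\end{theorem}

Vergara \cite[Theorem 1.5]{V} proved that the ICC group $SL_3(\Z)$ fails the $p$-AP for all $1<p<\infty$. Hence, for $G=\Z\times SL_3(\Z)$, the map $\res$ is injective if and only if $p\in\{1,2\}$. The hypothesis on $C_G(N)$ cannot be omitted from Theorem \ref{thm3}; see Remark \ref{example}. We have not decided whether infinite exponent can be weakened to infinite order.

Section 2 contains notation and an outline of the main construction. In Section 3 we prove the first two parts of Theorem \ref{thm1}, and Theorem \ref{thm2}. In Section 4 we find a copy of $\B(\ell^p_n)$, with all of its matrix norms, inside the commutative algebra $CV_p(\Z^d)$. Section 5 gives estimates for Riesz products in the predual. These ingredients are combined in Section 6 to prove Theorem \ref{thm3}.

\section{Notation and Preliminary Remarks}

\subsection{General Notation and Group Theory}

Groups are discrete, apart from the compact duals $\widehat A$ of abelian groups $A$, which carry their Haar probability measures. Ideals are two-sided, pairings are bilinear, and $p'$ is the exponent conjugate to $p$. Vectors are called \textit{disjoint} if their supports are. An operator between $L^p$-spaces keeps its norm when tensored with the identity on another $L^p$-space, and we use this without comment.

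We write $C_G(X)$ for the centraliser of $X$ in $G$. We need two classical lemmas. Neumann's Lemma \cite{N} says that a group is never a finite union of cosets of subgroups of infinite index. Dicman's Lemma \cite[Lemma 1.3]{T} says that any finite set of torsion elements of $FC(G)$ lies in a finite normal subgroup of $G$.

\subsection{Convolution Operators on Groups}

We identify $T\in CV_p(G)$ with the function $T\delta_e\in\ell^p(G)$, so that the matrix of $T$ is $(T(st^{-1}))_{s,t}$. A function belongs to the unit ball of $CV_p(G)$ exactly when all finite submatrices of this matrix are contractions. On bounded sets, weak*-convergence is pointwise convergence. The norm of the predual $CV_p(G)_*$ is written $\|\cdot\|_*$. We put $T^t=\delta_tT\delta_{t^{-1}}$ for $t\in G$. An element of $CV_p(G)$ is central if and only if it is constant on conjugacy classes \cite[Lemma 2.2]{W}, and it is then supported on $FC(G)$.

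For a subgroup $M$, extension by zero identifies $CV_p(M)$ with a weak*-closed subalgebra of $CV_p(G)$. The restriction $T|_M$ is the compression of $T$ to $\ell^p(M)$. Thus restriction to $M$, or to a coset of $M$, is a weak*-continuous contraction.

Let $\theta$ be a homomorphism from $\Z^d$ to the centre of a group $\Gamma$, and let $T\in CV_p(\Gamma\times\Z^d)$ be supported on $\Gamma\times F$ for a finite set $F$. Its push-forward $\theta_*T$ under $(g,a)\mapsto g\theta(a)$ satisfies
\begin{equation}\label{push}
\|\theta_*T\|\leq\|T\|.
\end{equation}
Indeed, the automorphism $(g,a)\mapsto(g\theta(a),a)$ reduces this to trivial $\theta$, and then one tests $T$ on vectors $\xi\otimes\one_D$ for large boxes $D$.

If $A$ is abelian, we also regard $S\in CV_p(A)$ as a function on $\widehat A$, in such a way that $\delta_a$ becomes $\chi\mapsto\chi(a)$. Finitely supported elements are then called \textit{polynomials}. We have $\|S\|_{L^\infty}\leq\|S\|\leq\|S\|_{\ell^1}$. Each $v\in L^1(\widehat A)$ defines an element $S\mapsto\int Sv$ of the predual, and
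\begin{equation}\label{basic}
\Big|\int v\Big|\leq\|v\|_*\leq\int|v|,\qquad \|Sv\|_*\leq\|S\|\,\|v\|_*.
\end{equation}

\subsection{The $p$-Approximation Property}

Let $1<p<\infty$ and let $Q$ be a group. For a finitely supported function $q$ on $Q$, consider all representations
\begin{equation}\label{rep}
q=\sum_{i,j=1}^n\eta_i\,x_{ij}\,\xi_j\,\delta_{s_it_j^{-1}},
\end{equation}
where $n\in\N$, $x\in\B(\ell^p_n)$, $\xi\in\ell^p_n$, $\eta\in\ell^{p'}_n$, and $s_i,t_j\in Q$ need not be distinct. Let $\tn{q}$ be the infimum of $\|\eta\|\|x\|\|\xi\|$. Taking direct sums gives the triangle inequality. Also $|\sum_gq(g)|\leq\tn q$, and $|q(g)|\leq\tn q$ for each $g$, because the entries with $s_it_j^{-1}=g$ form a block diagonal part of $x$.

The dual of this normed space is the space $M_p(Q)$ of functions $\varphi$ for which the matrices $(\varphi(s_it_j^{-1}))$ are uniformly bounded Schur multipliers on the algebras $\B(\ell^p_n)$. By the factorisation theorems in \cite[Chapter 5]{P01} and \cite[Section 8]{D}, these are the $p$-completely bounded multipliers of the Fig\`a-Talamanca--Herz algebra. We give $M_p(Q)$ the weak*-topology defined by the $\tn{\cdot}$-completion. The group $Q$ has the \textit{$p$-AP} if the constant function $1$ lies in the weak*-closure of the finitely supported functions \cite{ALR,V}. By the Hahn--Banach Theorem, the $p$-AP fails exactly when the completion contains some $\mu$ with
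\begin{equation}\label{witness}
\langle\mu,1\rangle=1,\qquad\langle\mu,\delta_g\rangle=0\quad(g\in Q).
\end{equation}

The next lemma is standard in substance; for (i) compare \cite[Section 3]{DS} and \cite[Section 2]{C}.

\begin{lemma}\label{AP}
Let $Q$ be a group and let $1<p<\infty$.
\begin{enumerate}
\item[\rm (i)] If $Q=G/N$ has the $p$-AP, then each $T\in CV_p(G)$ lies in the weak*-closed span of its restrictions to the cosets of $N$.
\item[\rm (ii)] The $p$-AP is equivalent to the $p'$-AP. It passes to subgroups, and from a subgroup of finite index to the whole group.
\item[\rm (iii)] If $Q$ fails the $p$-AP, then there are disjoint, finitely supported functions $\mu_1,\mu_2,\ldots$ on $Q$ with $\sum_g\mu_n(g)=1$, $\|\mu_n\|_\infty\leq1$, and $\tn{\mu_n-\mu_{n-1}}<4^{-n}$ for $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi\colon G\to Q$ be the quotient map. For finitely supported $\xi$ and $\eta$, the functional $\varphi\mapsto\langle((\varphi\circ\pi)\cdot T)\xi,\eta\rangle$ has the form \eqref{rep}, with norm at most $\|T\|\|\xi\|_p\|\eta\|_{p'}$. Every element of $CV_p(G)_*$ is an absolutely convergent sum of such vector functionals. So $\varphi\mapsto(\varphi\circ\pi)\cdot T$ is a weak*-continuous map $M_p(Q)\to CV_p(G)$, and (i) follows.

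(ii) Transposing $x$ and inverting the group elements interchanges $p$ and $p'$. For a subgroup $Q_0$, extension by zero and translations are contractive for $\tn{\cdot}$. So is restriction to $Q_0$: keep the block diagonal part of $x$ on which $Q_0s_i=Q_0t_j$, and multiply each $s_i$ and $t_j$ on the right by the inverse of a fixed representative of its coset. An element satisfying \eqref{witness} therefore extends from $Q_0$ to $Q$. If the index is finite, such an element for $Q$ has non-zero mass on some coset, and translating, restricting and rescaling gives one for $Q_0$.

(iii) Take $\mu$ as in \eqref{witness}. Finitely supported functions converging to $\mu$ tend to zero pointwise, and their sums tend to $1$. So we may approximate $\mu$ by functions that have sum $1$, are bounded by $1$, and vanish on any prescribed finite set. Now choose the $\mu_n$ inductively.
\end{proof}

\subsection{Remarks on the Proof of Theorem \ref{thm3}}

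Consider $G=\Z\times Q$, and write $T\in CV_p(G)$ as a family of multipliers $T_g$ on $\T$, indexed by $g\in Q$. We look for $T$, and for $u\in CV_p(G)_*$, such that $\langle T,u\rangle\neq0$ although $u$ annihilates the ideal generated by the $T_g$. This is a slice map problem, and the link between such problems and approximation properties is familiar from \cite{HK}. There are two additional difficulties here. The matrices in \eqref{rep} have to be modelled in a commutative algebra, and $u$ has to annihilate an ideal rather than just a linear span. Section 4 deals with the first difficulty. For the second, the slices of $u$ will be difference quotients of Riesz products, with respect to which each $T_g$ is nearly constant.

Our use of Riesz products follows Lev and Olevskii \cite{LO}, who combine them with concentration estimates, building on work of Piatetski-Shapiro, Kaufman and Kahane. We bound the homogeneous parts of the products by holomorphy and Cauchy's estimates, an idea taken from Pisier's theorem on $K$-convexity \cite{P82}.

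\section{Restricting Ideals to the $FC$-Centre}

In this section $G$ is any group, $N=FC(G)$, and $1\leq p<\infty$. For $p=1$ the second assertion of the next lemma is \cite[Lemma 5.5]{W}, and the group-theoretic step of its proof is essentially \cite[Proposition 4.4]{W}.

\begin{lemma}\label{average}
For $T\in CV_p(G)$, the restriction $T|_N$ is a weak*-limit of conjugates $T^t$. Hence a weak*-closed ideal containing $T$ contains the restriction of $T$ to every coset of $N$.
\end{lemma}

\begin{proof}
Let $F\subset G$ be finite and let $\eps>0$. The set $E=\{y:|T(y)|\geq\eps\}$ is finite. For $x\in F\setminus N$ and $y\in E$, the set $\{t:t^{-1}xt=y\}$ is empty or a coset of $C_G(x)$, which has infinite index. Since $C_G(F\cap N)$ has finite index, Neumann's Lemma gives $t\in C_G(F\cap N)$ outside all of these cosets. Then $T^t=T$ on $F\cap N$, and $|T^t|<\eps$ on $F\setminus N$. As $\|T^t\|=\|T\|$, this proves the first assertion. The second follows by translation.
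\end{proof}

For a $G$-invariant weak*-closed ideal $J$ of $CV_p(N)$, let $J^{\min}$ be the weak*-closed ideal of $CV_p(G)$ generated by $J$, and let
$$J^{\max}=\{T\in CV_p(G):(\delta_tT)|_N\in J\text{ for all }t\in G\}.$$

\begin{proposition}\label{sandwich}
The set $J^{\max}$ is a weak*-closed ideal. A weak*-closed ideal $I$ of $CV_p(G)$ satisfies $\res I=J$ if and only if $J^{\min}\subset I\subset J^{\max}$; in particular $\res J^{\max}=J$. Moreover, if $I\neq\{0\}$ then $I$ contains a non-zero central element.
\end{proposition}

\begin{proof}
The subspace $J^{\max}$ is weak*-closed and stable under left translations. It is stable under conjugation because $J$ is, and hence under right translations. Let $\mathcal T$ be a transversal for $N$. For $S,T\in CV_p(G)$, inserting the projections onto the spaces $\ell^p(tN)$ between $S$ and $T$ gives
$$(ST)|_N=\sum_{t\in\mathcal T}(S\delta_t)|_N\,(\delta_{t^{-1}}T)|_N.$$
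The partial sums are bounded by $\|S\|\|T\|$ and converge pointwise, hence weak*. If either $S$ or $T$ lies in $J^{\max}$, then every term lies in $J$. Applying this to the left translates of $S$ shows that $ST\in J^{\max}$, so $J^{\max}$ is an ideal.

Clearly $J^{\max}\cap CV_p(N)=J$. Thus $J^{\min}\subset J^{\max}$, and every ideal between them restricts to $J$. Conversely, if $\res I=J$ then $J^{\min}\subset I$, and $I\subset J^{\max}$ by Lemma \ref{average}.

Finally, let $I\neq\{0\}$. By translation and Lemma \ref{average} there is $S\in\res I$ with $S(e)=1$. For each finite $G$-invariant set $W\subset N$, average $S^t$ over a transversal for $C_G(W)$. The result lies in $I$, has norm at most $\|S\|$, equals $1$ at $e$, and is constant on the conjugacy classes inside $W$. Any weak*-cluster point, as $W$ increases, is a non-zero central element of $I$.
\end{proof}

\begin{proposition}\label{positive}
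If $p\in\{1,2\}$, if $N$ is finite, or if $G/N$ has the $p$-AP, then $J^{\min}=J^{\max}$ for every $J$.
\end{proposition}

\begin{proof}
The coset restrictions of an element $T\in J^{\max}$ lie in $J^{\min}$. When $p=1$ they sum to $T$ in norm, and when $G/N$ has the $p$-AP we apply Lemma \ref{AP}(i). When $p=2$, the ideal $J^{\max}$ is generated by a central projection, which is supported on $N$ and so lies in $J$.

When $N$ is finite, $J$ is an ideal of the semisimple algebra $\C N$, so it has an identity $z$. This idempotent is $G$-invariant, hence central in $CV_p(G)$. For $T\in J^{\max}$ we have $zT=T$ on every coset of $N$, and therefore $J^{\max}=zCV_p(G)=J^{\min}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $k$ is finite, so that $N$ is finite. The last proof shows that the weak*-closed ideals correspond to the central idempotents. The centre is a commutative $*$-subalgebra of $\C N$ of dimension $k$, and so is isomorphic to $\C^k$. This gives the first statement.

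Now let $N$ be infinite. If $N$ is a torsion group, Dicman's Lemma gives infinitely many finite normal subgroups of $G$. Their normalised indicator functions are distinct central idempotents, and generate distinct weak*-closed ideals. Otherwise, let $M$ be generated by a finite conjugacy class of elements of infinite order. Then $Z=M\cap C_G(M)$ is an infinite abelian normal subgroup, and $G$ acts on $\widehat Z$ through a finite group. Given $n$, choose $n$ disjoint, non-empty, invariant open subsets of $\widehat Z$. By regularity and averaging, they support non-zero invariant functions $a_1,\ldots,a_n\geq0$ belonging to $\ell^1(Z)$. These are central in $CV_p(G)$, and $a_ia_j=0$ exactly when $i\neq j$. Their annihilators are $n$ distinct weak*-closed ideals.
\end{proof}

\section{Matrices Inside $CV_p(\Z^d)$}

From now on, until the proof of Theorem \ref{thm3}, we fix $1<p<2$. The aim of this section is the following result.

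\begin{proposition}\label{units}
For each $n\in\N$ there are $d\in\N$, finitely supported functions $X_{ij}$ on $\Z^d$ $(1\leq i,j\leq n)$, and two families of disjoint, finitely supported unit vectors $\alpha_1,\ldots,\alpha_n\in\ell^p(\Z^d)$ and $\beta_1,\ldots,\beta_n\in\ell^{p'}(\Z^d)$, such that
$$\langle X_{ij}*\alpha_l,\beta_k\rangle=\delta_{ik}\delta_{jl}\qquad\text{and}\qquad\Big\|\sum_{i,j}a_{ij}\otimes X_{ij}\Big\|\leq2\,\|(a_{ij})\|$$
for every $n\times n$ matrix $(a_{ij})$ of operators on an $\ell^p$-space.
\end{proposition}

We construct columns and rows separately. Columns come from quadratic phases.

\begin{lemma}\label{column}
Let $W$ be a finite set and let $\eps>0$. There are a finite abelian group $B$ and disjoint unit vectors $R_w\in\ell^p(B)$ $(w\in W)$ such that
$$\Big\|\sum_wR_w*\zeta_w\Big\|_p\leq(1+\eps)\Big(\sum_w\|\zeta_w\|_p^p\Big)^{1/p}\qquad(\zeta_w\in\ell^p(B)).$$
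\end{lemma}

\begin{proof}
Take $W=\{1,\ldots,k\}$ and an odd prime $P>k$. On $\Z_P=\Z/P\Z$ put
$$e_{w,b}(x)=P^{-1/2}\exp(2\pi\ii w(x-b)^2/P)\qquad(w\in W,\ b\in\Z_P).$$
For each $w$ these form an orthonormal basis of $\ell^2(\Z_P)$. Inner products between different bases are Gauss sums of modulus $P^{-1/2}$. So the Gram matrix is $1+\Gamma$, where $\|\Gamma\|_{1\to\infty}\leq P^{-1/2}$ and $\|\Gamma\|_{2\to2}\leq k$. By interpolation, $\|\Gamma\|_{p\to p'}\leq kP^{1/2-1/p}$. The vectors $r_w=P^{1/2-1/p}e_{w,0}$ have norm one in $\ell^p$, and for $\zeta=(\zeta_w)$ H\"older's inequality gives
$$\Big\|\sum_wr_w*\zeta_w\Big\|_p^2\leq\Big\|\sum_{w,b}\zeta_w(b)e_{w,b}\Big\|_2^2\leq(1+kP^{1/2-1/p})\|\zeta\|_p^2.$$
Take $P$ large, $B=\Z_P\times\Z_k$, and $R_w=r_w\otimes\delta_w$.
\end{proof}

For rows we need operators that take essentially disjoint inputs to a common output. We exploit the fact that Riemann sums on the circle converge exponentially fast for a power of $|1+bz|$ when $|b|$ stays away from $1$, but not when $|b|$ is allowed to approach $1$.

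\begin{lemma}\label{row}
Let $n\in\N$ and $\eps>0$. There are a finite abelian group $B$, a finite set $W$, operators $C_1,\ldots,C_n\colon\ell^p(B)\to\ell^p(W\times B)$ commuting with translation by $B$, and unit vectors $\alpha_j\in\ell^p(B)$ and $\rho\in\ell^p(W\times B)$, such that
\begin{equation}\label{roweq}
\sum_j\|C_j\zeta\|^p\leq\|\zeta\|^p\quad(\zeta\in\ell^p(B)),\qquad\|C_j\alpha_j-\rho\|<\eps\quad(1\leq j\leq n).
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1: a circle of almost extremal vectors.}
Fix $\tau>0$ with $2/p'<\tau^2<1$. Let $U_M$ be the group of $M$th roots of unity, with its uniform probability measure. For a Euclidean unit vector $y=(y_0,y_1)\in\C^2$, put $F_y(z)=y_0+\tau y_1\bar z$. Let $\Lambda(y)$ and $\Lambda_M(y)$ be the norms of $F_y$ in $L^{p'}(\T)$ and $L^{p'}(U_M)$.

We claim that every maximiser of $\Lambda$ satisfies $0<\tau|y_1|<|y_0|$. With $a=|y_0|$ and $b=\tau|y_1|$, we are maximising the homogeneous quotient
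$$\|a+bz\|_{L^{p'}(\T)}^2\big/(a^2+\tau^{-2}b^2),$$
whose numerator is symmetric in $a$ and $b$. If $b>a$, exchanging them increases the quotient. If $b=a$, then in the direction $(1,-1)$ the numerator has derivative zero and the denominator has negative derivative. For $a=1$ and small $b$, the quotient is $1+(p'/2-\tau^{-2})b^2+o(b^2)$, which rules out $b=0$. This proves the claim.

By compactness there is $\beta<1$ such that the region $\tau|y_1|\leq\beta|y_0|$ is a neighbourhood of the set of maximisers. Since $\Lambda_M\to\Lambda$ uniformly, the maximum $\lambda_M$ of $\Lambda_M$ is attained in this region for large $M$. In this region the functions $|F_y|^{p'}$ extend to uniformly bounded holomorphic functions on the annulus $\beta<|z|<1/\beta$. Their $k$th Fourier coefficients are therefore $O(\beta^{|k|})$, and $\Lambda_M^{p'}-\Lambda^{p'}=O(\beta^M)$. Fix a maximiser $y$ of $\Lambda$ with $y_0,y_1>0$. Then, uniformly in $\omega\in\T$,
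$$\Lambda_M(y_0,\bar\omega y_1)\geq(1-O(\beta^M))\lambda_M.$$

By duality, $\zeta\mapsto\lambda_M^{-1}(\int\zeta,\ \tau\int\zeta\bar z)$ is a contraction from $L^p(U_M)$ to the Hilbert space $\C^2$. Let $a_\omega\in L^p(U_M)$ be the unit vector norming $F_{(y_0,\bar\omega y_1)}$. Its image has inner product at least $1-O(\beta^M)$ with $(y_0,\omega y_1)$, and so lies within $O(\gamma^M)$ of that vector, where $\gamma=\beta^{1/2}$.

Let $\nu$ be the probability measure on $\C$ with density proportional to $(1+|v|^2)^{-2-p/2}$. By unitary invariance of the Fubini--Study measure, $(a,b)\mapsto a+bv$ embeds $\C^2$ isometrically in $L^p(\nu)$. We obtain a contraction
$$c\colon L^p(U_M)\to L^p(\nu),\qquad(c\zeta)(v)=\lambda_M^{-1}\int_{U_M}\zeta(z)(1+\tau\bar zv)\,dz,$$
which commutes with rotation by $U_M$. For the unit vector $\rho_0(v)=y_0+y_1v$ we have
\begin{equation}\label{near}
\|ca_\omega-\rho_0(\omega\,\cdot\,)\|=O(\gamma^M)\qquad(\omega\in\T).
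\end{equation}

\vskip 2mm
\underline{Step 2: telling the outputs apart.}
Define real numbers
$$A_M(s)=\int_\T|y_0+y_1sz|^pz^M\,dz\quad(s>0),\qquad\kappa_M=\int|A_M(|v|)|\,d\nu(v).$$
We claim that $\limsup_M\kappa_M^{1/M}\geq1$. Otherwise $\sum_MR^M\kappa_M<\infty$ for some $R>1$, and so $\sum_MR^M|A_M(s)|<\infty$ for almost every $s$. Choose such an $s$ with $1<y_0/(y_1s)<R$. As $A_{-M}=A_M$, the function
$$(y_0+y_1sz)^{p/2}(y_0+y_1s/z)^{p/2}$$
extends holomorphically from $\T$ to $1/R<|z|<R$. But it has a branch point at $-y_0/(y_1s)$. This contradiction proves the claim. Put $m=\lceil\gamma^{-M/2}\rceil$. Along a suitable sequence of values of $M$ we now have
\begin{equation}\label{choice}
m\gamma^M\to0\qquad\text{and}\qquad m\kappa_M^2\to\infty.
\end{equation}

The function $\varphi(v)=(v/|v|)^M\operatorname{sgn}A_M(|v|)$ is bounded by $1$, and has mean $\kappa_M$ for the probability measure $|\rho_0|^p\,d\nu$. Let
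$$\Omega=\Big\{v\in\C^m:\Big|\frac1m\sum_{l=1}^m\varphi(v_l)-\kappa_M\Big|<\frac{\kappa_M}n\Big\},\qquad\omega_j=\exp\frac{2\pi\ii j}{nM}.$$
The set $\Omega$ is invariant under $B=U_M^m$. Since $\varphi(\omega_jv)=e^{2\pi\ii j/n}\varphi(v)$, the sets $\omega_1^{-1}\Omega,\ldots,\omega_n^{-1}\Omega$ are pairwise disjoint. Define $B$-equivariant operators $C_j\colon L^p(B)\to L^p(\nu^{\otimes m})$ by
$$(C_j\zeta)(v)=\one_\Omega(v)\,(c^{\otimes m}\zeta)(\omega_j^{-1}v).$$
By disjointness, $\sum_j\|C_j\zeta\|^p\leq\|c^{\otimes m}\zeta\|^p\leq\|\zeta\|^p$. Put $\alpha_j=a_{\omega_j}^{\otimes m}$ and $\rho=\rho_0^{\otimes m}$. By \eqref{near} and Chebyshev's inequality,
$$\|C_j\alpha_j-\rho\|\leq O(m\gamma^M)+\big(n^2/(m\kappa_M^2)\big)^{1/p},$$
and by \eqref{choice} this can be made less than $\eps$.

\vskip 2mm
\underline{Step 3: discretisation.}
Compose each $C_j$ with the isometry that sends $f$ to the function $(v,b)\mapsto f(bv)$ on $\C^m\times B$. The resulting operators commute with translation in the variable $b$. Now apply the conditional expectation, in the variable $v$, onto a finite partition $W$ of $\C^m$. This is a contraction, and it moves the image of $\rho$ as little as we like. Normalising $\rho$ and rescaling to counting measures gives \eqref{roweq}.
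\end{proof}

\begin{proof}[Proof of Proposition \ref{units}]
Apply Lemma \ref{row}, and write $o(1)$ for quantities that tend to zero with $\eps$, for fixed $n$. By \eqref{roweq}, for $j\neq l$ we have $C_j\alpha_l=o(1)$, and hence $\|\alpha_j\pm\alpha_l\|^p\geq2-o(1)$. For scalars with $|b|\leq|a|$, concavity gives
$$|a+b|^p+|a-b|^p\leq2(|a|^2+|b|^2)^{p/2}\leq2|a|^p+2|b|^p-(2-p)|b|^p.$$
Summing over $B$ shows that $\|\min(|\alpha_j|,|\alpha_l|)\|_p=o(1)$. At each point of $B$ keep only one $\alpha_j$, of largest modulus there, and then renormalise. The $\alpha_j$ are now disjoint, and still $C_j\alpha_l=\delta_{jl}\rho+o(1)$.

Write $C_j\zeta=(C_{jw}*\zeta)_{w\in W}$. Apply Lemma \ref{column} to $\{1,\ldots,n\}\times W$ to get vectors $R_{iw}$ on a group $B'$. On $B\times B'$ define
$$X_{ij}=\sum_wC_{jw}\otimes R_{iw},\qquad\rho_i=\sum_w\rho(w,\cdot)\otimes R_{iw}.$$
The $\rho_i$ are disjoint unit vectors. After replacing $\alpha_l$ by $\alpha_l\otimes\delta_0$ we have
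\begin{equation}\label{approxunits}
X_{ij}*\alpha_l=\delta_{jl}\rho_i+o(1),\qquad\Big\|\sum_{i,j}a_{ij}\otimes X_{ij}\Big\|\leq(1+\eps)\|(a_{ij})\|.
\end{equation}
The inequality holds because the operator is the composite of amplifications of the column $(C_{jw})$, the matrix $(a_{ij})$, and the row $(R_{iw})$.

We pass to $\Z^d$ by a periodisation in the style of Jodeit \cite{J}. Write $B\times B'=\Z^d/L$, let $D$ be a fundamental domain for $L$, and put $\Delta(a)=|D\cap(D+a)|/|D|$. Replace $X_{ij}$ by the function $a\mapsto\Delta(a)X_{ij}(a+L)$. Convolution by this function is the average, over the translates of the tiling $\{D+l:l\in L\}$, of the block diagonal operators that act as the old $X_{ij}$ on each tile. So the inequality in \eqref{approxunits} persists. Since $\sum_{l\in L}\Delta(a+l)=1$, the new $X_{ij}$ acts on $L$-periodic functions as the old one did. Extend $\alpha_l$ and $\rho_i$ periodically, cut them off to a large box, and normalise. Boundary effects are negligible, so all of \eqref{approxunits} now holds on $\Z^d$, and disjointness is preserved.

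Let $\beta_i$ be the norming functional of $\rho_i$, which has the same support. The $n^2\times n^2$ matrix with entries $\langle X_{ij}*\alpha_l,\beta_k\rangle$ is $1+o(1)$. Applying its inverse to the family $(X_{ij})$ gives exact biorthogonality, and changes each $X_{ij}$ by $o(1)$ in norm. For small $\eps$ the constant in the inequality is then at most $2$.
\end{proof}

\section{Riesz Products in the Predual}

In this section $H$ is a group, $Z$ is a central subgroup of infinite exponent, $Q=H/Z$, and $\sigma\colon Q\to H$ is a section. The letter $A$ denotes a group of the form $\Z^d$. For a function on $\widehat Z\times\widehat A$, we write $\E$ for integration over $\widehat A$ alone, and $\int$ for integration over both variables.

For $T\in CV_p(H\times A)$ and $g\in Q$, define the slice $T_g\in CV_p(Z\times A)$ by $T_g(z,a)=T(\sigma(g)z,a)$. Thus $T=\sum_gT_g\delta_{\sigma(g)}$ when $T$ is finitely supported. For $v\in L^1(\widehat Z\times\widehat A)$ define $v[g]\in CV_p(H\times A)_*$ by
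$$\langle T,v[g]\rangle=\int T_gv,$$
so that $\|v[g]\|_*=\|v\|_*$. Operators and functionals that do not involve $A$ have the same norms on $H$ as on $H\times A$.

Our first lemma, a transference argument in the spirit of de Leeuw \cite{dL}, lets us introduce auxiliary variables and remove them afterwards. For a homomorphism $\theta\colon A\to Z$ and a continuous function $f$ on $\widehat Z\times\widehat A$, put $f^\theta(\chi)=f(\chi,\chi\circ\theta)$.

\begin{lemma}\label{transfer}
There is a net of homomorphisms $\theta\colon A\to Z$ such that $\int f^\theta\to\int f$ for all continuous $f$, and such that, for all finite families of polynomials $f_g$ and $v_g$,
$$\Big\|\sum_gf_g^\theta\delta_{\sigma(g)}\Big\|\leq\Big\|\sum_gf_g\delta_{\sigma(g)}\Big\|,\qquad\limsup_\theta\Big\|\sum_gv_g^\theta[g]\Big\|_*\leq\Big\|\sum_gv_g[g]\Big\|_*.$$
\end{lemma}

\begin{proof}
Let $F\subset A\setminus\{0\}$ and $E\subset Z$ be finite. Choose a homomorphism $l\colon A\to\Z$ that vanishes nowhere on $F$, and put $k=\prod_{a\in F}l(a)$. Since $Z$ has infinite exponent, it contains infinitely many $k$th powers. So there is $z\in Z$ with $z^k\neq y^{k/l(a)}$ for all $y\in E$ and $a\in F$. Then $\theta(a)=z^{l(a)}$ maps $F$ outside $E$. This defines a net indexed by the pairs $(F,E)$. The homomorphisms $\tilde\theta(h,a)=h\theta(a)$ from $H\times A$ to $H$ are eventually injective on every finite set.

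The convergence of integrals holds for characters, and hence for continuous functions. The first inequality is \eqref{push}. For the second, let $S_\theta$ lie in the unit ball of $CV_p(H)$. We have an equality of finite sums
$$\Big\langle S_\theta,\sum_gv_g^\theta[g]\Big\rangle=\Big\langle S_\theta\circ\tilde\theta,\sum_gv_g[g]\Big\rangle.$$
Each finite submatrix of the matrix of $S_\theta\circ\tilde\theta$ is eventually a submatrix of $S_\theta$. So every pointwise cluster point of these functions lies in the unit ball of $CV_p(H\times A)$, and the inequality follows.
\end{proof}

For $T\in CV_p(H\times A^m)$, let $P_kT$ be the restriction of $T$ to the set of points $(h,a_1,\ldots,a_m)$ at which exactly $k$ of the $a_l$ are non-zero. The map $P_k$ is a linear combination of restrictions to subgroups, so it is weak*-continuous. The next lemma is false for $p=2$.

\begin{lemma}\label{hamming}
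There is $r\in(0,1)$, depending only on $p$, such that $\|P_k\|\leq r^{-k}$ for all $H$, $A$, $m$ and $k$.
\end{lemma}

\begin{proof}
Let $\varphi_z$ be the function on $A$ equal to $1$ at $0$ and to $z\in\C$ elsewhere. Let $\mathcal D$ be the set of $z$ such that pointwise multiplication by $\varphi_z$ is contractive on $CV_p(\Gamma\times A)$ for all $\Gamma$ and $A$. This set is convex, contains $1$, and is closed under products.

Let $(f,g)$ be a random pair equal to $(1,1)$ or $(2\ii,-2^{p-1}\ii)$, each with probability $1/2$. The expectations of $|f|^p$, $|g|^{p'}$ and $fg$ all equal $c=(1+2^p)/2$. Take independent copies $(f_a,g_a)$ for $a\in A$. The expectation of $g_af_b$ is $c\,\varphi_z(a-b)$, where
$$z=(1+2\ii)(1-2^{p-1}\ii)/(4c).$$
Thus, for finitely supported $\xi$ and $\eta$ on $\Gamma\times A$, the number $c\langle(\varphi_z\cdot T)\xi,\eta\rangle$ is the expectation of $\langle T(f\xi),g\eta\rangle$, where $(f\xi)(h,a)=f_a\xi(h,a)$ and similarly for $g\eta$. By H\"older's inequality its modulus is at most $c\|T\|\|\xi\|_p\|\eta\|_{p'}$. Hence $z\in\mathcal D$.

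As $p\neq2$, the number $z$ is not real, so its powers do not lie in any closed half-plane bounded by a line through $0$. Therefore $\mathcal D$ contains a closed disc about $0$, of some radius $r\in(0,1)$. Applying the multiplier in each of the $m$ coordinates gives $\|\sum_k\zeta^kP_k\|\leq1$ for $|\zeta|\leq r$. Now use Cauchy's estimates.
\end{proof}

We fix this $r$. Given $m\in\N$ and a function $w$ on $\widehat Z\times\widehat A$, define functions of $(\chi,\psi_1,\ldots,\psi_m)\in\widehat Z\times\widehat A^m$ by
$$\Sigma w=\sum_{l=1}^mw(\chi,\psi_l),\qquad\Pi w=\prod_{l=1}^m\big(1+w(\chi,\psi_l)\big).$$
The point of (i) and (iii) below is that the bounds do not depend on $m$.

\begin{lemma}\label{riesz}
Let $K\geq0$ be a function on $\widehat Z$ with $\int K\leq2$. Let $w$ be a real measurable function with $\E w=0$ and $|w|\leq r\gamma$, where $0\leq\gamma\leq1/2$.
\begin{enumerate}
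\item[\rm (i)] We have $\|K(\Pi w-1)\|_*\leq4\gamma$ and $\|K(\Pi w-1-\Sigma w)\|_*\leq4\gamma^2$.
\item[\rm (ii)] If $f$ is a polynomial with $\E f=0$, then
$$\int|m^{-1}\Sigma f-\E(fw)|\,K\,\Pi w\leq2m^{-1/2}\|f\|_{L^\infty}.$$
\item[\rm (iii)] For every finite family of polynomials $v_g$ with $\E v_g=0$,
$$\Big\|\sum_g(\Sigma v_g)[g]\Big\|_*\leq r^{-1}\Big\|\sum_gv_g[g]\Big\|_*.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\gamma>0$. The function $V=K\,\Pi(w/(r\gamma))$ is non-negative with integral at most $2$, so $\|V\|_*\leq2$. Expand the product $K\,\Pi w$. Because $\E w=0$, the terms with exactly $k$ factors $w$ sum to the functional $(r\gamma)^kV\circ P_k$. By Lemma \ref{hamming} this has norm at most $2\gamma^k$. Sum over $k\geq1$, or over $k\geq2$.

(ii) For fixed $\chi$, the function $\Pi w$ is a product probability density. Under it the variables $f(\chi,\psi_l)$ are independent, with mean $\E(fw)(\chi)$ and variance at most $\|f\|_{L^\infty}^2$. Apply the Cauchy--Schwarz inequality, and integrate against $K$.

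(iii) Let $T$ lie in the unit ball of $CV_p(H\times A^m)$. We estimate its pairing with the functional on the left. Multiplication by the coefficients of a Fej\'er kernel is contractive, being an average of multiplications by characters of $A^m$. So we may assume that $T$ is supported on $H\times F$ with $F$ finite. Let $S\in CV_p(H\times A)$ be the push-forward of $P_1T$ under the sum map $A^m\to A$. By \eqref{push} and Lemma \ref{hamming}, $\|S\|\leq r^{-1}$. Since $\E v_g=0$, the functional $\sum_gv_g[g]$ involves only points $(h,a)$ with $a\neq0$. At such a point,
$$S(h,a)=T(h,a,0,\ldots,0)+\cdots+T(h,0,\ldots,0,a).$$
Hence $\langle T,\sum_g(\Sigma v_g)[g]\rangle=\langle S,\sum_gv_g[g]\rangle$, as required.
\end{proof}

The last lemma of this section says that functions which are nearly constant with respect to certain densities can be brought arbitrarily close to those constants, at a fixed small cost.

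\begin{lemma}\label{correct}
For $k\in\N$ and $0<\eps\leq1$ there is $\kappa(k,\eps)>0$ with the following property. Let $S_1,\ldots,S_k$ be polynomials on $\widehat Z$, let $(K_\iota)$ be a finite family of non-negative polynomials with $\int K_\iota\leq2$, and let $c_{j\iota}$ be constants with
$$\int|S_j-c_{j\iota}|K_\iota<\kappa(k,\eps)\qquad\text{for all }j,\iota.$$
Then, for every $\kappa'>0$, there are polynomials $S'_j$ and $K'_\iota\geq0$ on $\widehat Z$ with
$$\|S_j'-S_j\|\leq\eps,\qquad\|K_\iota'-K_\iota\|_*<\eps,\qquad\int|S'_j-c_{j\iota}|K'_\iota<\kappa'.$$
\end{lemma}

\begin{proof}
Put $s=r\eps^2/(16k)$ and $\kappa(k,\eps)=s\eps/(4k)$. Let $E_\iota\subset\widehat Z$ be the set on which $|S_j-c_{j\iota}|\leq s$ for every $j$. By Markov's inequality, the integral of $K_\iota$ outside $E_\iota$ is at most $\eps/4$. Take $A=\Z^k$, let $\zeta_1,\ldots,\zeta_k$ be the coordinate functions on $\widehat A=\T^k$, and define
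$$w_\iota=\frac2\eps\,\one_{E_\iota}\re\sum_j(c_{j\iota}-S_j)\bar\zeta_j,\qquad S_j'=S_j+\frac\eps m\Sigma\zeta_j,\qquad K_\iota'=\one_{E_\iota}K_\iota\,\Pi w_\iota.$$
Then $\|S_j'-S_j\|\leq\eps$. Since $|w_\iota|\leq r\eps/8$, Lemma \ref{riesz}(i) gives $\|K_\iota'-K_\iota\|_*\leq\eps/2+\eps/4$. On $E_\iota$ we have $\E(\eps\zeta_jw_\iota)=c_{j\iota}-S_j$, so Lemma \ref{riesz}(ii) gives the third inequality for large $m$.

The two strict inequalities survive if we approximate $K'_\iota$ closely enough in $L^1$ by a non-negative polynomial. Finally, we remove the auxiliary variables by replacing each polynomial $f$ by $f^\theta$, with $\theta$ far enough along the net of Lemma \ref{transfer}.
\end{proof}

\section{Ideals That Are Not Determined by the $FC$-Centre}

We keep the notation of Section 5. We begin by converting a representation \eqref{rep} into two families of polynomials.

\begin{lemma}\label{block}
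Let $q$ be a finitely supported function on $Q$ with $\tn q<\eps^2$. Then there are a group $A$ and polynomials $f_g,w_g$ on $\widehat Z\times\widehat A$ $(g\in Q)$, all but finitely many zero, such that
\begin{equation}\label{orth}
\E f_g=\E w_h=\E(f_g\bar w_h)=0,\qquad\E(f_gw_h)=\delta_{gh}\,q(g),
\end{equation}
and such that, for every polynomial $v$ on $\widehat Z$,
$$\Big\|\sum_gf_g\delta_{\sigma(g)}\Big\|\leq2\eps,\qquad\Big\|\sum_g(vw_g)[g]\Big\|_*\leq\eps\|v\|_*.$$
\end{lemma}

\begin{proof}
Choose a representation \eqref{rep} with $\|x\|\leq\eps$ and $\|\xi\|\|\eta\|\leq\eps$. Take $X_{ij}$, $\alpha_j$ and $\beta_i$ from Proposition \ref{units}, and replace them by $X_{ij}\otimes\delta_1$, $\alpha_j\otimes\delta_0$ and $\beta_i\otimes\delta_1$ on $A=\Z^{d+1}$. Let $D_{ij}$ be the polynomial on $\widehat A$ with $\E(SD_{ij})=\langle S*\alpha_j,\beta_i\rangle$ for all $S\in CV_p(A)$. In the last variable, $X_{ij}$ is homogeneous of degree $1$ and $D_{ij}$ is homogeneous of degree $-1$.

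Define $z_{ij}\in Z$ by $\sigma(s_i)\sigma(t_j)^{-1}=\sigma(s_it_j^{-1})z_{ij}$, and regard it as a character of $\widehat Z$. Put
$$f_g=\sum_{s_it_j^{-1}=g}x_{ij}z_{ij}X_{ij},\qquad w_g=\sum_{s_it_j^{-1}=g}\eta_i\xi_j\bar z_{ij}D_{ij}.$$
Homogeneity and biorthogonality give \eqref{orth}. Next,
$$\sum_gf_g\delta_{\sigma(g)}=\sum_{i,j}x_{ij}\,\delta_{\sigma(s_i)}\delta_{\sigma(t_j)^{-1}}\otimes X_{ij}.$$
The matrix of coefficients is $x\otimes1$ multiplied on both sides by diagonal isometries. So Proposition \ref{units} gives the first bound.

For the second, define $V\colon\ell^p(Z)\to\ell^p(H\times A)$ and $V'\colon\ell^{p'}(Z)\to\ell^{p'}(H\times A)$ by
$$V\zeta=\sum_j\xi_j(\delta_{\sigma(t_j)}*\zeta)\otimes\alpha_j,\qquad V'\zeta=\sum_i\eta_i(\delta_{\sigma(s_i)}*\zeta)\otimes\beta_i.$$
By disjointness, $\|V\|=\|\xi\|$ and $\|V'\|=\|\eta\|$. For $T\in CV_p(H\times A)$, the operator $S=(V')^*TV$ has norm at most $\eps\|T\|$, and it is convolution by
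$$S(z)=\sum_{i,j}\eta_i\xi_j\sum_{a,b\in A}\beta_i(a)\,T_{s_it_j^{-1}}(z_{ij}z,a-b)\,\alpha_j(b).$$
As a function on $\widehat Z$, this is $\sum_g\E(T_gw_g)$. Hence $\langle T,\sum_g(vw_g)[g]\rangle=\int Sv$, and the bound follows.
\end{proof}

\begin{proposition}\label{main}
Suppose that $Q=H/Z$ fails the $p$-AP, and let $0<\eps\leq1/5$. Then there are a norm limit $T\in CV_p(H)$ of finitely supported elements, and $u\in CV_p(H)_*$, such that
\begin{enumerate}
\item[\rm (i)] $\langle ST_g,u\rangle=0$ for all $S\in CV_p(H)$ and $g\in Q$;
\item[\rm (ii)] $|\langle aT,u\rangle-\int a|\leq7\eps\|a\|$ for all $a\in\ell^1(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step 1: choice of parameters.}
Take $\mu_n$ from Lemma \ref{AP}(iii), and put $\mu_0=0$ and $q_n=\mu_n-\mu_{n-1}$. Apply Lemma \ref{block} to $q_n$ to obtain polynomials $f_g^n$ and $w_g^n$; throughout this proof the superscript $n$ is an index. List as $g_1,g_2,\ldots$ the elements $g$ for which some $f_g^n$ or $w_g^n$ is non-zero. Replace $f_g^n$ and $w_g^n$ by zero whenever $g\in\{g_1,\ldots,g_n\}$ and $q_n(g)=0$. This preserves \eqref{orth}. It multiplies the bounds of Lemma \ref{block} by at most $n+1$, because restriction to a coset is contractive. So there are numbers $e_n$ with $\sum_ne_n<\infty$ and
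\begin{equation}\label{en}
\Big\|\sum_gf^n_g\delta_{\sigma(g)}\Big\|\leq e_n,\qquad\Big\|\sum_g(vw^n_g)[g]\Big\|_*\leq e_n\|v\|_*.
\end{equation}
Since the $\mu_n$ are disjoint, for each fixed $g$ we now have $f_g^n=w_g^n=0$ for all large $n$.

Let $L_n$ be the finite set of $g$ such that $f_g^k$ or $w_g^k$ is non-zero for some $k\leq n$, and let $L=\bigcup_nL_n$. By \eqref{orth}, $\supp\mu_n\subset L_n$. For $h\in L$ put
$$b_h^n=r^{-1}\|w_h^n\|_{\ell^1},\qquad b_h=1+\sum_nb_h^n<\infty,$$
and choose $\lambda_h>0$ with $\sum_{h\in L}\lambda_h(b_h)^2\leq\eps$. Define
$$\tau_n=\sum_{h\in L_n}\lambda_h^{-1},\qquad\eps_n=2^{-n}\eps/\tau_n,\qquad\kappa_n=\min\{\eps_n,\ \kappa(|L_n|,\eps_{n+1})\}.$$
Note that $\tau_n\geq|L_n|\geq1$, and that $\eps_n\leq2^{-n}\lambda_h$ for $h\in L_n$.

We use indices $\iota$ that are either $0$ or a pair $(h,\omega)\in L\times\{1,\ii\}$. For $\iota=(h,\omega)$ put
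$$w_\iota^n=\lambda_h\re(\bar\omega w_h^n),\qquad\gamma_\iota^n=\lambda_hb_h^n,\qquad c_{g\iota}^n=\tfrac12\,\bar\omega\,\lambda_h\,\delta_{gh}\,\mu_n(h),$$
and let all three be zero for $\iota=0$. Then $\|w_\iota^n\|_{\ell^1}\leq r\gamma_\iota^n$ and $\gamma_\iota^n\leq\eps$. Using \eqref{orth} for the first identity, we have
\begin{equation}\label{means}
\E(f_g^nw_\iota^n)=c_{g\iota}^n-c_{g\iota}^{n-1},\qquad\sum_{\omega\in\{1,\ii\}}\frac\omega{\lambda_h}w^n_{h,\omega}=w_h^n.
\end{equation}

\vskip 2mm
\underline{Step 2: the induction.}
We construct polynomials $T_g^n$ and $K_\iota^n\geq0$ on $\widehat Z$, starting from $T_g^0=0$ and $K_\iota^0=1$. We keep $T_h^n=0$ and $K_{h,\omega}^n=K_0^n$ whenever $h\notin L_n$. Writing
$$T^n=\sum_gT_g^n\delta_{\sigma(g)},\qquad u^n=\sum_{h,\omega}\frac\omega{\lambda_h}(K^n_{h,\omega}-K^n_0)[h],$$
we require that, for $n\geq1$ and all $g$ and $\iota$,
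\begin{align}
\int|T_g^n-c_{g\iota}^n|K_\iota^n&<\kappa_n,\label{a}\\
\|K_\iota^n-K_\iota^{n-1}\|_*&<\eps_n+4\gamma_\iota^n,\label{b}\\
\|T^n-T^{n-1}\|&\leq2^{-n}+e_n,\label{c}\\
\|u^n-u^{n-1}\|_*&<2^{-n}+2r^{-1}e_n+20\sum_h\lambda_hb_hb_h^n.\label{d}
\end{align}
Summing \eqref{b} over the stages constructed gives
\begin{equation}\label{sizes}
\|K_0^n-1\|_*\leq\eps,\qquad\|K_\iota^n-1\|_*\leq5\eps\leq1,\qquad\|K_{h,\omega}^n-K_0^n\|_*\leq6\lambda_hb_h.
\end{equation}
For the last of these, only stages $k$ with $h\in L_k$ contribute, and for those $\eps_k\leq2^{-k}\lambda_h$. In particular $\int K_\iota^n\leq2$, by \eqref{basic}.

Suppose that stage $n-1$ is complete. Apply Lemma \ref{correct} to the polynomials $T_g^{n-1}$ with $g\in L_{n-1}$, and to the densities with index $0$ or in $L_{n-1}\times\{1,\ii\}$. (For $n=1$ no correction is needed.) We obtain $S_g$ and $K_\iota\geq0$ with
$$\|S_g-T_g^{n-1}\|\leq\eps_n,\qquad\|K_\iota-K_\iota^{n-1}\|_*<\eps_n,\qquad\int|S_g-c_{g\iota}^{n-1}|K_\iota<\kappa_n/2.$$
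For $h\notin L_{n-1}$ put $S_h=0$ and $K_{h,\omega}=K_0$; these inequalities then hold for all indices. The same summation as before shows that the $K_\iota$ satisfy \eqref{sizes}. Now introduce auxiliary variables, and set
$$T_g^n=S_g+m^{-1}\Sigma f_g^n,\qquad K_\iota^n=K_\iota\,\Pi w_\iota^n.$$

The integral of $\Pi w^n_\iota$ over the auxiliary variables is $1$. So \eqref{a} holds for large $m$, by Lemma \ref{riesz}(ii) and \eqref{means}. Lemma \ref{riesz}(i) gives \eqref{b}. The first bound in \eqref{en} gives \eqref{c}, as $|L_n|\eps_n\leq2^{-n}$. To check \eqref{d}, use \eqref{means} to write
\begin{align*}
u^n-u^{n-1}={}&\sum_{h,\omega}\frac\omega{\lambda_h}\big((K_{h,\omega}-K_{h,\omega}^{n-1})-(K_0-K_0^{n-1})\big)[h]+\sum_h(K_0\,\Sigma w_h^n)[h]\\
&+\sum_{h,\omega}\frac\omega{\lambda_h}\big((K_{h,\omega}-K_0)\,\Sigma w^n_{h,\omega}\big)[h]\\
&+\sum_{h,\omega}\frac\omega{\lambda_h}\big(K_{h,\omega}(\Pi w^n_{h,\omega}-1-\Sigma w^n_{h,\omega})\big)[h],
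\end{align*}
where $h$ runs over $L_n$. The first sum has norm at most $4\tau_n\eps_n<2^{-n}$. The second has norm at most $r^{-1}e_n\|K_0\|_*\leq2r^{-1}e_n$, by Lemma \ref{riesz}(iii) and \eqref{en}. Each term of the third has norm at most $6\lambda_hb_hb_h^n$, by Lemma \ref{riesz}(iii), \eqref{basic} and \eqref{sizes}. Each term of the fourth has norm at most $4\lambda_h(b_h^n)^2$, by Lemma \ref{riesz}(i). There are two values of $\omega$, so \eqref{d} follows.

Only finitely many distinct polynomials are involved. Lemma \ref{transfer} therefore lets us remove the auxiliary variables while keeping \eqref{a}--\eqref{d}. This completes the induction.

\vskip 2mm
\underline{Step 3: the limit.}
The right-hand sides of \eqref{c} and \eqref{d} are summable over $n$. Let $T$ and $u$ be the norm limits of $T^n$ and $u^n$. Fix $g\in Q$ and $S\in CV_p(H)$. For large $n$ we have $\mu_n(g)=0$, and so $c_{g\iota}^n=0$ for every $\iota$. Then \eqref{a} gives
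$$|\langle ST_g^n,u^n\rangle|\leq\|S\|\sum_{h\in L_n,\,\omega}\frac1{\lambda_h}\int|T_g^n|(K_{h,\omega}^n+K_0^n)\leq4\tau_n\kappa_n\|S\|\to0.$$
This proves (i). Next, for $a\in\ell^1(Z)$,
$$\langle aT^n,u^n\rangle=\sum_{h\in L_n,\,\omega}\frac\omega{\lambda_h}\int aT_h^n(K_{h,\omega}^n-K_0^n).$$
By \eqref{a}, this is within $4\tau_n\kappa_n\|a\|$ of
$$\frac12\sum_{h,\omega}\mu_n(h)\int aK^n_{h,\omega}.$$
Recall that $\sum_h\mu_n(h)=1$ and $|\mu_n|\leq1$. By \eqref{sizes}, the last expression is within $6\eps\|a\|$ of $\int aK_0^n$, which is within $\eps\|a\|$ of $\int a$. Letting $n\to\infty$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Taking adjoints is a weak*-homeomorphic anti-isomorphism from $CV_p(G)$ to $CV_{p'}(G)$, given on functions by inverting the variable. By Lemma \ref{AP}(ii) we may therefore assume that $1<p<2$.

Put $H=C_G(N)$ and $Z=H\cap N$. Both are normal in $G$, and $Z$ is central in $H$. As $Z$ has finite index in $N$, it has infinite exponent. The group $Q=H/Z$ embeds in $G/N$ with finite index, so it fails the $p$-AP by Lemma \ref{AP}(ii).

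The finite group $G/H$ acts on $\widehat Z$. Choose a point whose stabiliser has least order, and an open neighbourhood $U$ of it with $tU\cap U=\emptyset$ for all $t$ outside that stabiliser. By minimality, every point of $U$ has the same stabiliser. So each $t\in G$ either fixes $U$ pointwise or moves it off itself. Choose a non-zero $a\in\ell^1(Z)$ which, as a function on $\widehat Z$, is non-negative and supported in $U$. Apply Proposition \ref{main} with $7\eps\|a^2\|<\int a^2$. We obtain $T$ and $u$ with $\langle a^2T,u\rangle\neq0$.

Let $\mathcal S=\{(aT_g)^t:g\in Q,\ t\in G\}$. This set is invariant under conjugation. Its elements are norm limits of elements of $\C Z$, so they commute with $CV_p(H)$. Since $CV_p(G)$ is a finite sum of translates of $CV_p(H)$, the left ideal generated by $\mathcal S$ is two-sided. Let $I$ be its weak*-closure. Each coset of $N$ meets $H$ in at most one coset of $Z$. So the restriction of $aT$ to a coset of $N$ is either zero or of the form $aT_g\delta_{\sigma(g)}$, and it lies in $I$.

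Define $u'\in CV_p(G)_*$ by $\langle S,u'\rangle=\langle a(S|_H),u\rangle$. For $f=(aT_g)^t\in\mathcal S$, the choice of $U$ shows that $af$ is either $0$ or $a^2T_g$. Hence, by Proposition \ref{main}(i),
$$\langle Sf,u'\rangle=\langle(S|_H)\,af,u\rangle=0\qquad(S\in CV_p(G)).$$
Thus $u'$ annihilates $I$. But $\langle aT,u'\rangle=\langle a^2T,u\rangle\neq0$, so $aT\notin I$. Finally, with $J=\res I$ we have $aT\in J^{\max}\setminus I$. By Proposition \ref{sandwich}, $I$ and $J^{\max}$ are distinct weak*-closed ideals with the same restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Suppose that $p\notin\{1,2\}$, that $N$ is infinite, and that $G/N$ fails the $p$-AP. We check the hypotheses of Theorem \ref{thm3}. There is a finite set $F\subset N$ with $C_G(N)=C_G(F)$: take a generating set or, in the linear case, a set with the same linear span as $N$. Hence $C_G(N)$ has finite index. If $N$ had finite exponent it would be finite, by Dicman's Lemma in the finitely generated case, and by Burnside's theorem on linear groups of finite exponent in characteristic zero in the other.
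\end{proof}

\begin{remark}\label{example}
Theorem \ref{thm3} is false without the hypothesis on $C_G(N)$, so Theorem \ref{thm1}(iii) does not hold for all groups. Let $N$ be the Pr\"ufer $3$-group, let a generator of $\Z$ act on it by doubling, and let $G=(N\rtimes\Z)\times SL_3(\Z)$. Then $FC(G)=N$, and $G/N$ fails the $p$-AP.

Let $N_n$ be the subgroup of $N$ of order $3^n$. Put $z_n=3^{-n}\one_{N_n}$ and $d_n=z_{n-1}-z_n$, which are central idempotents. Since $2$ is a primitive root modulo $3^n$, each set $N_n\setminus N_{n-1}$ is a conjugacy class. It follows that $d_nS\in\C d_n$ for every central $S$. So, by Proposition \ref{sandwich}, a weak*-closed ideal $I$ either contains $d_n$ or is annihilated by it. The sums $d_1+\cdots+d_n=\delta_e-z_n$ converge weak* to $\delta_e$. Hence $I$ is generated by the $d_n$ that it contains, and $\res$ is injective for every $p$.
\end{remark}

\end{document}
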